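\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ter}[equation]{Terminology}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\colim}{colim}
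\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\cK}{\cat K}
\newcommand{\cL}{\cat L}
\newcommand{\cP}{\cat P}
\newcommand{\cS}{\cat S}
\newcommand{\cT}{\cat T}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\frakp}{\mathfrak p}

\begin{document}

\title[A short proof of tensor triangular connectedness]{A short proof of the connectedness theorem in tensor triangular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sanders' theorem that a fully faithful geometric functor induces a strong spectral quotient map with connected fibers on Balmer spectra. Both conclusions follow from one property: if the union and the intersection of two supports are pulled back from the base, then so are the two supports. The proof involves only dualizable objects and applies to all essentially small rigid tt-categories. A variant treats faithful functors. We also show by example that the quotient need not be topological, even over a noetherian base.
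\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This note concerns the tensor triangular version of Zariski's connectedness theorem discovered by Sanders \cite{San25}. We give an elementary proof of the following statement:

\begin{Thm}\label{thm:intro-main}
Let $F:\cK\to\cL$ be a tt-functor between essentially small rigid tt-categories. If $F$ is fully faithful, then $\varphi\coloneqq\Spc(F):\Spc(\cL)\to\Spc(\cK)$ is a strong spectral quotient map and each of its fibers is connected.
\end{Thm}

The proof is completed in Theorem~\ref{thm:main}, and the quotient terminology is recalled in~\ref{ter:quotient}. A fully faithful geometric functor $\cT\to\cS$ between rigidly-compactly generated tt-categories restricts to such a functor $\cT^c\to\cS^c$. Hence the theorem contains the main result of \cite{San25}, both as stated in its Theorem~1.1 and in the stronger form of its Theorem~5.5. We do not need ambient big categories, underlying models or idempotent-completeness.

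\subsection*{The argument}
Call a subset of $\Spc(\cL)$ \emph{extended} if it is the support of an object coming from $\cK$. For any two supports $A,B\subseteq\Spc(\cL)$ we show:
\[
A\cup B\text{ and }A\cap B\text{ are extended}\quad\Longrightarrow\quad A\text{ and }B\text{ are extended.}
\]
To do so, we write down a morphism in $\cL$, between two objects coming from~$\cK$, which is invertible outside $A$ and is not invertible at any point of $A\setminus B$. By fullness its cone comes from $\cK$, and the implication follows (Proposition~\ref{prop:full}). Two paragraphs of point-set topology then give connectedness and deduce the quotient property from it (Proposition~\ref{prop:criterion}).

The proof of Theorem~\ref{thm:intro-main} does not pass through Sanders' theorem on faithful functors \cite[Theorem~4.1]{San25}. A variant of it recovers that theorem too, and shows that faithfulness on compact objects is enough:

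\begin{Thm}\label{thm:intro-faithful}
Let $F:\cK\to\cL$ be a tt-functor between essentially small rigid tt-categories. If $F$ is faithful, then $\Spc(F)$ is a strong spectral quotient map.
\end{Thm}

See Theorem~\ref{thm:faithful}.

\subsection*{Relation to earlier work}
The only earlier proof known to us is the one in \cite{San25}, which treats the two conclusions separately. For the quotient property, it applies a splitting criterion \cite[Proposition~2.29]{PSW22} to the non-compact tensor idempotents of \cite{BF11}, obtains a ``heritable weak'' quotient map, and upgrades this through a lifting property and a reduction to finite spaces. For connectedness, it passes to a finite localization, adapts the theory of tensor-balanced endomorphisms \cite{San13} to show that certain idempotents have local endomorphism rings, and applies a Mayer--Vietoris triangle. We use none of these tools. Our inputs are the basic facts listed in Remarks~\ref{rem:spectral} and~\ref{rem:tt}.

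Several ideas are borrowed, although we prove them in the form we need. The sets whose connectedness we establish are those of \cite[Proposition~5.3]{San25}, and our use of compactness and of an extremal point has counterparts in \cite[Lemmas~2.31 and~2.15]{San25}. The nilpotence technique of Section~\ref{sec:equations}, including its application to surjectivity, is due to Balmer \cite{Bal10,Bal18}. The morphism in Proposition~\ref{prop:full} is modelled on the projector in the Carlson--Balmer decomposition of an object with disconnected support; see \cite{Car84} and \cite[Theorem~2.11]{Bal07}.

\subsection*{Outline of the document}
Section~\ref{sec:spectral} contains the topology, Section~\ref{sec:equations} the preliminaries on nilpotence, and Section~\ref{sec:full} the construction which proves Theorem~\ref{thm:intro-main}. The last two sections are complements. Section~\ref{sec:faithful} proves Theorem~\ref{thm:intro-faithful}. Section~\ref{sec:example} shows that $\varphi$ need not be a topological quotient map when its target is noetherian, which corrects a supplementary assertion in \cite[Remark~5.6]{San25}.

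\subsection*{Notation and conventions}
\begin{enumerate}
\item A subset of a spectral space is \emph{Thomason closed} if its complement is quasi-compact open, and \emph{Thomason} if it is a union of such subsets. The set of generalizations of a point $y$ is denoted $\gen(y)$.
\item A \emph{tt-functor} is an exact symmetric monoidal functor, and \emph{rigid} means that all objects have duals.
\item We write $\alpha\otimes x$ for $\alpha\otimes\mathrm{id}_x$ and suppress unit and associativity isomorphisms.
\end{enumerate}

\section{Spectral maps and extended subsets}\label{sec:spectral}

We first isolate the topological part of the proof.

\begin{Ter}\label{ter:quotient}
Let $\varphi:X\to Y$ be a surjective spectral map of spectral spaces. It is a \emph{spectral quotient map} if every subset of $Y$ with quasi-compact open preimage is quasi-compact open. It is a \emph{strong} spectral quotient map if the same holds for $\varphi^{-1}(W)\to W$ whenever $Y\setminus W$ is Thomason.
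\end{Ter}

\begin{Rem}\label{rem:spectral}
We use the following standard facts; see \cite[Chapters~1, 2 and~4]{DST19}.
\begin{enumerate}
\item The constructible topology of a spectral space is compact Hausdorff. Its closed sets are called \emph{proconstructible}; they are preserved by images and preimages under spectral maps. If a filtered intersection of proconstructible sets lies in a constructible set, then by compactness so does one of its terms.
\item A proconstructible subset is a spectral space, whose quasi-compact opens are the traces of the ambient ones. Its closure consists of the specializations of its points.
\item A nonempty spectral space has a point with no proper generalization, namely the generic point of any irreducible component.
\end{enumerate}
\end{Rem}

\begin{Def}
Given a spectral map $\varphi:X\to Y$, a subset of $X$ is \emph{extended} if it is the preimage of a Thomason closed subset of $Y$. Finite unions and finite intersections of extended subsets are extended.
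\end{Def}

\begin{Prop}\label{prop:criterion}
Let $\varphi:X\to Y$ be a surjective spectral map. Suppose that two Thomason closed subsets of $X$ are extended whenever their union and their intersection are extended. Then $\varphi$ is a strong spectral quotient map with connected fibers.
\end{Prop}

\begin{proof}
\emph{Step 1: Connectedness.} Let $Z\subseteq Y$ be closed and let $y\in Z$. We show that the proconstructible set $\Phi\coloneqq\varphi^{-1}(Z\cap\gen(y))$ is connected. For $Z=\overline{\{y\}}$ this is the fiber over $y$. Suppose that $\Phi$ is the disjoint union of two nonempty relatively closed pieces. Both are quasi-compact open in $\Phi$, so we can write them as $A\cap\Phi$ and $B\cap\Phi$ with $A,B\subseteq X$ Thomason closed. Now $Z$ is an intersection of Thomason closed sets and $\gen(y)$ is an intersection of quasi-compact opens. Hence $\Phi$ is a filtered intersection of sets $D\setminus E$ with $D$ and $E$ extended. By compactness, one of these satisfies
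\[
\Phi\subseteq D\setminus E\subseteq (A\cup B)\setminus(A\cap B).
\]
The sets $A'\coloneqq(A\cap D)\cup E$ and $B'\coloneqq(B\cap D)\cup E$ then have union $D\cup E$ and intersection $E$, so they are extended. They cut out the same two pieces of $\Phi$ as $A$ and $B$. But a closed subset of $Y$ which meets $\gen(y)$ contains $y$. Thus both pieces contain the nonempty fiber over $y$, a contradiction.

\emph{Step 2: The quotient property.} Let $W\subseteq Y$ be the complement of a Thomason subset, and let $W=U\sqcup C$ with $\varphi^{-1}(U)$ quasi-compact open in $\varphi^{-1}(W)$. The sets $U$ and $C$ are proconstructible, being the images of their preimages. In particular, $U$ is quasi-compact, and it remains to show that $U\cap\overline C=\varnothing$. If not, choose a point $y$ of the proconstructible set $U\cap\overline C$ which has no proper generalization in that set. Since $\gen(y)\subseteq W$, we obtain
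\begin{equation}\label{eq:two-pieces}
\overline C\cap\gen(y)=\{y\}\sqcup\big(C\cap\gen(y)\big).
\end{equation}
The second piece is nonempty by Remark~\ref{rem:spectral}(b). Both pieces have closed preimage in $\varphi^{-1}(\gen(y))$, since $y$ is closed in $\gen(y)$ and $\varphi^{-1}(C)$ is closed in $\varphi^{-1}(W)$. This contradicts Step~1 for $Z=\overline C$.
\end{proof}

\section{Equations for supports}\label{sec:equations}

\begin{Hyp}\label{hyp:F}
In Sections~\ref{sec:equations}--\ref{sec:faithful}, $F:\cK\to\cL$ is a tt-functor between essentially small rigid tt-categories and $\varphi\coloneqq\Spc(F)$.
\end{Hyp}

\begin{Rem}\label{rem:tt}
We recall the following from \cite[Sections~2--4]{Bal05}; see also \cite{BKS07}.
\begin{enumerate}
\item The space $\Spc(\cK)$ is spectral, and its Thomason closed subsets are exactly the supports $\supp(a)=\{\cP\mid a\notin\cP\}$ of objects. Support takes $\oplus$ to $\cup$ and $\otimes$ to $\cap$.
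\item We have $\varphi^{-1}(\supp(a))=\supp(Fa)$. Thus $\varphi$ is spectral, and the extended subsets are those of the form $\supp(Fa)$.
\item If $\supp(b)\subseteq\supp(a)$, then $b$ lies in the thick ideal generated by $a$. Indeed, some tensor power of $b$ does, and $b$ is a summand of $b\otimes b\otimes b^\vee$.
\item For each prime $\cP$, the Verdier quotient $\cK\to\cK/\cP$ is a tt-functor with kernel~$\cP$.
\end{enumerate}
A statement about objects and morphisms holds \emph{at $\cP$} if it holds in $\cK/\cP$. It holds \emph{outside $A$} if it holds at every $\cP\notin A$. For instance, $\supp(\cone(h))$ is the set of points at which $h$ is not invertible.
\end{Rem}

\begin{Rem}
For morphisms $\alpha:v\to\unit$ and $g:y\to z$, functoriality of $\otimes$ gives
\begin{equation}\label{eq:interchange}
g\circ(\alpha\otimes y)=\alpha\otimes g=(\alpha\otimes z)\circ(v\otimes g).
\end{equation}
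In particular, all three vanish if $\alpha\otimes z=0$.
\end{Rem}

\begin{Def}
A morphism $\alpha:v\to\unit$ is \emph{nilpotent on} an object $y$ if $\alpha^{\otimes n}\otimes y=0$ for some $n\ge1$. It is an \emph{equation} for a Thomason closed set $A$ if it is invertible outside~$A$ and nilpotent on every object supported in $A$.
\end{Def}

\begin{Lem}[{cf.~\cite[Section~2]{Bal18}}]\label{lem:equations}
The following hold:
\begin{enumerate}
\item Every Thomason closed set has an equation.
\item If $\alpha$ and $\beta$ are equations for $A$ and $B$, then $\alpha\otimes\beta$ is an equation for $A\cup B$. In particular, $\alpha^{\otimes n}$ is an equation for $A$ for every $n\ge 1$.
\item If $\alpha$ is an equation for $A\subseteq\Spc(\cK)$, then $F\alpha$ is an equation for $\varphi^{-1}(A)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The objects on which a morphism $\alpha:v\to\unit$ is nilpotent form a thick ideal. Only closure under extensions needs an argument. Let $y'\to y\to y''\to\Sigma y'$ be exact with $\alpha^{\otimes m}\otimes y'=0$ and $\alpha^{\otimes n}\otimes y''=0$. By \eqref{eq:interchange}, $\alpha^{\otimes n}\otimes y$ factors through~$y'$, and by \eqref{eq:interchange} again, $\alpha^{\otimes m}\otimes\alpha^{\otimes n}\otimes y=0$.

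By Remark~\ref{rem:tt}(c), it therefore suffices to test nilpotence on one object whose support is the set in question. Write $A=\supp(a)$ and $B=\supp(b)$. For (b) use $a\oplus b$, and for (c) use $Fa$. For (a), let $\alpha$ be the fiber of the coevaluation $\eta:\unit\to a\otimes a^\vee$. It is invertible outside $A$, and $\alpha\otimes a=0$ because $\eta\otimes a$ is split monic.
\end{proof}

\begin{Lem}[{\cite[Corollary~1.8]{Bal18}}]\label{lem:surjective}
If $F$ is faithful, then $\varphi$ is surjective.
\end{Lem}

\begin{proof}
The fiber over $\cP$ is the filtered intersection of the sets $\supp(Fx)\setminus\supp(Fp)$ for $x\notin\cP$ and $p\in\cP$. If it is empty, then by compactness $\supp(Fx)\subseteq\supp(Fp)$ for some such $x$ and $p$. Let $\alpha$ be an equation for $\supp(p)$. Then $F(\alpha^{\otimes n}\otimes x)=0$ for some~$n$, so $\alpha^{\otimes n}\otimes x=0$. But at $\cP$ this morphism is invertible and has nonzero target.
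\end{proof}

\section{Full functors descend decompositions}\label{sec:full}

We can now verify the hypothesis of Proposition~\ref{prop:criterion}.

\begin{Prop}\label{prop:full}
Suppose that $F$ is full. Let $A,B\subseteq\Spc(\cL)$ be Thomason closed subsets such that $A\cup B$ and $A\cap B$ are extended. Then $A$ and $B$ are extended.
\end{Prop}

\begin{proof}
Write $A\cup B=\supp(x)$ with $x$ in the image of $F$. By Lemma~\ref{lem:equations} there are equations $\alpha:v\to\unit$ for $A$ and $\beta:w\to\unit$ for $B$, and after taking tensor powers we may assume that $\beta\otimes\alpha\otimes x=0$. Let $\pi:\unit\to c$ be the cone of $\beta$, so that $\supp(c)\subseteq B$. Since $(\alpha\otimes x)\circ(\beta\otimes v\otimes x)=0$, there is a morphism $g:c\otimes v\otimes x\to x$ with
\begin{equation}\label{eq:g}
g\circ(\pi\otimes v\otimes x)=\alpha\otimes x.
\end{equation}
The object $c\otimes\cone(\alpha)$ is supported in the extended set $A\cap B$. By Lemma~\ref{lem:equations}, this set has an equation $\sigma:u\to\unit$ in the image of $F$ such that $\sigma\otimes c\otimes\cone(\alpha)=0$. By \eqref{eq:interchange}, the composite of $\pi\circ\sigma$ with $c\to c\otimes\cone(\alpha)$ vanishes. Hence there is a morphism $\ell:u\to c\otimes v$ with
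\begin{equation}\label{eq:l}
(c\otimes\alpha)\circ\ell=\pi\circ\sigma.
\end{equation}
Consider the composite
\[
h:\ u\otimes x\xrightarrow{\ \ell\otimes x\ }c\otimes v\otimes x\xrightarrow{\ g\ }x.
\]
Outside $A$, both $\alpha$ and $\sigma$ are invertible. Since $(c\otimes\alpha)\circ(\pi\otimes v)=\pi\circ\alpha$, equation \eqref{eq:l} gives $\ell=(\pi\otimes v)\circ\alpha^{-1}\circ\sigma$ there, and then \eqref{eq:g} gives $h=\sigma\otimes x$. Thus $h$ is invertible outside $A$. At a point of $A\setminus B$ we have $c=0$ and $x\neq0$, so $h$ is not invertible. Therefore
\[
A=\supp(\cone(h))\cup(A\cap B).
\]
The source and target of $h$ come from $\cK$. As $F$ is full, so does $h$, and hence so does its cone, up to isomorphism. Thus $A$ is extended, and by symmetry so is $B$.
\end{proof}

\begin{Thm}\label{thm:main}
If $F$ is fully faithful, then $\varphi$ is a strong spectral quotient map and each of its fibers is connected.
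\end{Thm}

\begin{proof}
Lemma~\ref{lem:surjective} and Proposition~\ref{prop:full} supply the hypotheses of Proposition~\ref{prop:criterion}.
\end{proof}

\begin{Rem}
Away from $A\cap B$, the support of $x$ falls into two disjoint closed pieces. The fraction $h\circ(\sigma\otimes x)^{-1}$ equals $0$ at the points of one piece and $1$ at the points of the other. The purpose of the construction is to exhibit such a fraction with a denominator coming from~$\cK$, so that fullness can be applied to the numerator.
\end{Rem}

\section{Faithfulness suffices for a quotient}\label{sec:faithful}

If one of the two supports is already known to be extended, then the separating morphism can be built inside $\cK$, and fullness is not needed.

\begin{Prop}\label{prop:faithful}
Suppose that $F$ is faithful. Let $A,B\subseteq\Spc(\cL)$ be Thomason closed subsets such that $A$, $A\cup B$ and $A\cap B$ are extended. Then $B$ is extended.
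\end{Prop}

\begin{proof}
We omit $F$ from the notation and take all supports in $\Spc(\cL)$. Choose $x$, $\alpha$, $\pi:\unit\to c$ and $g$ as in \eqref{eq:g}. Since $A$ is extended, we may take $\alpha$ in $\cK$. Let $\tau:\unit\to d$ be the cone of $\alpha\otimes\alpha$ in $\cK$. The object $d\otimes c$ is supported in $A\cap B$, so this set has an equation $\sigma:u\to\unit$ coming from $\cK$ with $\sigma\otimes d\otimes c=0$. By \eqref{eq:interchange}, we have $(\tau\circ\sigma)\otimes\pi=(\tau\otimes\pi)\circ\sigma=0$. Hence \eqref{eq:g} gives
\[
(\tau\otimes x)\circ(\sigma\otimes\alpha\otimes x)
=(d\otimes g)\circ\big((\tau\circ\sigma)\otimes\pi\otimes v\otimes x\big)=0
\]
in $\cL$. By faithfulness the left-hand side vanishes in $\cK$. Thus
\[
\sigma\otimes\alpha\otimes x=(\alpha\otimes\alpha\otimes x)\circ\theta
\]
for some $\theta:u\otimes v\otimes x\to v\otimes v\otimes x$ in $\cK$. The morphism
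\[
h\coloneqq\sigma\otimes v\otimes x-(v\otimes\alpha\otimes x)\circ\theta\ :\ u\otimes v\otimes x\to v\otimes x
\]
lies in $\cK$ and satisfies $(\alpha\otimes x)\circ h=0$. Outside $B$ we have $\alpha\otimes x=0$ by \eqref{eq:g}, so $h=\sigma\otimes v\otimes x$ is invertible. At a point of $B\setminus A$ the morphism $\alpha$ is invertible, so $h=0$ while its target $v\otimes x\cong x$ is nonzero. Therefore $B=\supp(\cone(h))\cup(A\cap B)$ is extended.
\end{proof}

\begin{Thm}\label{thm:faithful}
If $F$ is faithful, then $\varphi$ is a strong spectral quotient map.
\end{Thm}

\begin{proof}
The map $\varphi$ is surjective by Lemma~\ref{lem:surjective}. In the proof of Proposition~\ref{prop:criterion}, Step~2 uses Step~1 only to exclude the decomposition \eqref{eq:two-pieces}. There the quasi-compact set $C\cap\gen(y)$ misses $\overline{\{y\}}$, so it misses some Thomason closed set containing $y$. We may take the preimage of the latter as the set $A$ of Step~1. Then $A'$ is extended, so $B'$ is extended by Proposition~\ref{prop:faithful}, and we reach the same contradiction.
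\end{proof}

\section{The quotient need not be topological}\label{sec:example}

\begin{Rem}\label{rem:topological}
The map $\varphi$ of Theorem~\ref{thm:main} is a topological quotient map if its source is noetherian, since all open subsets of the source are then quasi-compact. It is also one if every specialization in its target is a finite chain of immediate specializations. Indeed, suppose that $\varphi^{-1}(C)$ is closed, and let $y$ be an immediate specialization of $y'\in C$. The preimage of $\{y,y'\}=\overline{\{y'\}}\cap\gen(y)$ is connected by Step~1 of Proposition~\ref{prop:criterion}, which forces $y\in C$. Thus the proconstructible set $C$ is closed under specialization, and hence closed.

In \cite[Remark~5.6]{San25} the same conclusion is asserted for any noetherian target. The argument, given in \cite[Propositions~2.20 and~2.30]{San25}, takes noetherian spectral spaces to have the above finite chain property. They need not have it, and the next example shows that the conclusion can fail. It is modelled on the arc-covers in \cite[Remark~2.18]{BM21} and \cite[Example~5.3]{HS23}, with projective lines inserted to obtain full faithfulness.
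\end{Rem}

\begin{Exa}
Let $V$ be a valuation ring with value group $\bigoplus_{n\ge0}\mathbb Z$, ordered by the sign of the last nonzero coordinate. Its primes are $\frakp_0\supsetneq\frakp_1\supsetneq\cdots$ together with $\bigcap_n\frakp_n=(0)$. Every proper closed subset of $\Spec(V)$ is finite, so this space is noetherian. Let $k_n$ be the residue field at $\frakp_n$ and put
\[
R_n\coloneqq V_{\frakp_n}[t]/(\frakp_nt)=V_{\frakp_n}\oplus tk_n[t],
\qquad
R_n'\coloneqq V/\frakp_n\oplus t^{-1}k_n[t^{-1}]\subseteq k_n[t^{-1}].
\]
Inverting $t$ in $R_n$, or $t^{-1}$ in $R_n'$, yields $k_n[t^{\pm1}]$. Gluing the two spectra along this common open subset gives a quasi-compact and quasi-separated $V$-scheme $Y_n$. The \v{C}ech differential $R_n\oplus R_n'\to k_n[t^{\pm1}]$ is bijective in each nonzero $t$-degree. In degree zero it is the surjection $V_{\frakp_n}\oplus V/\frakp_n\to k_n$, whose kernel is $V$ because $\frakp_nV_{\frakp_n}=\frakp_n$. Hence $R\Gamma(Y_n,\mathcal O)\simeq V$.

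Let $X_n$ be the derived fiber product of $Y_0,\dots,Y_n$ over $V$. The K\"unneth formula gives $R\Gamma(X_n,\mathcal O)\simeq V$. Form the filtered colimit of the rigid symmetric monoidal stable $\infty$-categories $\Perf(X_n)$ along pullback, and put
\[
\cS\coloneqq\Ho\big(\Ind(\colim_n\Perf(X_n))\big).
\]
This tt-category is rigidly-compactly generated. The geometric functor $\Der(V)\to\cS$ is an isomorphism on graded endomorphisms of the unit. Since both units are compact and the unit generates $\Der(V)$, the functor is fully faithful.

The Balmer spectrum of the perfect complexes on a quasi-compact and quasi-separated scheme is naturally its underlying space \cite{Tho97,BKS07}. So the induced map $\varphi:\Spc(\cS^c)\to\Spec(V)$ factors through a continuous map $\varphi_n:\Spc(\cS^c)\to Y_n$ for each $n$. The closed subset
\[
Z_n\coloneqq Y_n\setminus\Spec(R_n')=\Spec(V_{\frakp_n})
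\]
contains every point of $Y_n$ over $(0)$, because $\frakp_nR_n'=0$, and all of its points lie over primes contained in $\frakp_n$. Therefore
\[
\varphi^{-1}(\{(0)\})=\bigcap_{n\ge0}\varphi_n^{-1}(Z_n)
\]
is closed. As $\{(0)\}$ is not closed in $\Spec(V)$, the map $\varphi$ is not a topological quotient map.
\end{Exa}

\end{document}
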